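\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\conv}{\operatorname{conv}}
\allowdisplaybreaks

\title{Probability Maximization with Many Random Rows:\\ Optimal Convex Approximations and Dimension-Free Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of the probability that $m$ linear inequalities with random coefficients hold simultaneously, and the associated joint chance constraint. With one row and symmetric log-concave noise, the constraint is convex. With $m$ rows it is not, and the union bound gives a convex approximation that loses a factor $m$ in the violation probability. We show that the true loss is of order $\sqrt m$, up to logarithms. For every log-concave law, convex combinations of decisions with violation probability at most $\epsilon$ have violation probability at most $16\sqrt{\kappa m}\,\epsilon$. Here $\kappa$ is the factor by which the nominal slacks vary, so that $\kappa=1$ for centered noise and fixed right-hand sides. A cutting-plane scheme attains this bound, up to a constant, in polynomial time and from samples alone. Up to logarithmic factors, no convex approximation does better, and neither does any algorithm that makes polynomially many separation queries to the decision set. We also show that there is no loss when centered Gaussian rows are aggregated by the Euclidean norm: in every dimension, $\Prob\{\|A\zeta\|\le1\}$ is a concave function of the matrix $A$ on the convex set where it is at least $0.9167\ldots$, and this level is sharp.
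\end{abstract}

\section{Introduction}
We consider the probability maximization problem
\begin{equation}\label{PM}\tag{\bf PM}
\max_{\x\in\X}\ f(\x)\triangleq\Prob\{\zeta\in\K(\x)\},
\end{equation}
where $\X\subset\Real^n$ is compact and convex, $\zeta$ is a random vector in $\Real^d$, and $\K(\x)$ is described by $m$ rows whose coefficients depend on $\x$. We call $r(\x)\triangleq1-f(\x)$ the \emph{risk} of $\x$. The corresponding chance-constrained program is
\begin{equation}\label{CC}\tag{\bf CC}
\min_{\x\in\F_\epsilon}\ c^T\x,\qquad\text{where }\F_\epsilon\triangleq\{\x\in\X\mid r(\x)\le\epsilon\}.
\end{equation}
Bardakci, Jalilzadeh, Lagoa, and Shanbhag~\cite{BJLS} gave convex representations of \eqref{PM}, with rates of convergence, for uniform laws on convex bodies. They treated a single slab $\{|\zeta^T\x|\le1\}$ (their Setting A) and random right-hand sides (their Setting B), and left log-concave laws and chance constraints for future work. We ask how much convexity and tractability remain when the noise is log-concave and the decision multiplies it in many rows at once.

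\subsection{Background on chance-constrained optimization}
\noindent (a) \emph{Analysis.} If $\zeta$ is log-concave and the constraints are jointly convex in $(\x,\zeta)$, then $f$ is log-concave~\cite{Prekopa}. Products of decisions and noise destroy joint convexity. A single row still gives a convex feasible set for $\epsilon\le1/2$ when the law is Gaussian~\cite{Kataoka} or symmetric and log-concave~\cite{MR,LLS}. So do a symmetric slab~\cite{Bobkov,BJLS} and a two-sided Gaussian row~\cite{LBV}. For several Gaussian rows, convexity is known under proportional covariances~\cite{Prekopa}, and at high reliability under independence~\cite{HS}. Results on ``eventual convexity'' cover more general constraints~\cite{vAM,LvAMR}. For elliptical laws they rest on the spherical-radial decomposition, and the required reliability depends on the dimension $d$. Tails of Gaussian quadratic forms have been compared under majorization~\cite{SB,Hallman}, but those comparisons do not give convexity.

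\medskip
\noindent (b) \emph{Computation.} Say that a convex set \emph{loses a factor $\rho$} if it lies between $\F_\epsilon$ and $\F_{\rho\epsilon}$. Applied at level $\epsilon/\rho$, such a set is a safe approximation of \eqref{CC}.

(i) \underline{\emph{The union bound.}} When the individual chance constraints are convex, imposing each of them separately loses a factor $m$. This is the Bonferroni approximation; see~\cite{NS}.

(ii) \underline{\emph{Convex surrogates.}} Conditional value-at-risk, Bernstein, and hinge-loss approximations~\cite{NS,CSST,JX} often do better in practice. We know of no worst-case bound on their loss that is sublinear in $m$ for general log-concave laws.

(iii) \underline{\emph{Sampling.}} A scenario program with $\mathcal O(n/\epsilon)$ samples is safe with high probability~\cite{CG}. It retains a given decision with constant probability when the risk of that decision is of order $\epsilon/n$, so its guaranteed loss is of order $n$. Sample-average approximation~\cite{LA} avoids the loss but requires integer programming.

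\subsection{Applications}
\noindent (1) \emph{Line limits in power networks.} Under an affine balancing policy, each line flow equals a nominal flow, affine in $\x$, plus a term $a(\x)^T\zeta$ caused by forecast errors~\cite{BCH}. Requiring that no line be overloaded gives a joint constraint with two rows per line. If nominal flows are held below a fraction $\theta$ of capacity, the nominal slacks vary by a factor of at most $(1+\theta)/(1-\theta)$.

\noindent (2) \emph{Quantiles of a quadratic cost.} Consider a linear system that starts at rest, is driven by Gaussian disturbances, and is controlled by linear disturbance feedback with gains $\x$. Its quadratic cost is $\|A(\x)\zeta\|^2$, with $A$ affine. Here $d$ grows with the horizon, so a convexity threshold is useful only if it does not depend on $d$.

\subsection{Gaps, contributions, and outline}
\emph{Gaps.} To our knowledge, the polynomial-time guarantees available for dependent log-concave rows lose a factor that is linear in $m$ or in $n$, and it was not known whether this is necessary. Nor do we know of a dimension-free convexity result for Euclidean norm constraints. Our contributions are the following.

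\smallskip
\noindent \emph{(I) A square-root law.} For every log-concave law, $\conv\F_\epsilon$ loses a factor of at most $16\sqrt{\kappa m}$, whatever $n$ and $d$ are (Theorem~\ref{th:hull}). No symmetry or independence is assumed. For Gaussian laws and $\epsilon\le1/10$ the loss is $\mathcal O(\kappa\log m)$ (Proposition~\ref{pr:gauss}).

\noindent \emph{(II) Exact convexity in every dimension.} For Gaussian $\zeta$, the constraint $\Prob\{\|A(\x)\zeta\|\le b(\x)\}\ge p$ is convex for all $p\ge0.917$ (Theorem~\ref{th:euclid}). This covers the usual levels of $95\%$ and $99\%$.

\noindent \emph{(III) A polynomial-time scheme.} In Section~\ref{sec:alg} we solve \eqref{PM} and \eqref{CC} with loss $\mathcal O(\sqrt{\kappa m})$. The scheme sees the law of $\zeta$ only through samples.

\noindent \emph{(IV) Optimality.} In Section~\ref{sec:lower} we show that the factor $\sqrt{\kappa m}$ in (I) and (III) is optimal up to logarithms, for every $1\le\kappa\le m$.

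\smallskip
\noindent {\bf Notation.} We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. We let $t_+\triangleq\max\{t,0\}$. The standard normal density and tail function are $\varphi$ and $\bar\Phi$. The letter $C$ denotes absolute constants. Proofs that do not follow their statements are in the appendix.

\section{A convex framework for many rows}\label{sec:framework}
We study two extensions of the slab problem, continuing the lettering of~\cite{BJLS}.

\medskip
\noindent {\bf Setting C.} $\K(\x)\triangleq\{\zeta\mid g_i(\x,\zeta)\le0,\ i=1,\dots,m\}$, where $g_i(\x,\zeta)\triangleq a_i(\x)^T\zeta-b_i(\x)$ and the maps $a_i$ and $b_i$ are affine.

\smallskip
\noindent {\bf Setting D.} $\K(\x)\triangleq\{\zeta\mid\|A(\x)\zeta\|\le1\}$, where $A(\x)\in\Real^{m\times d}$ is affine in $\x$ and $\zeta$ is standard Gaussian.

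\begin{assumption}[Noise and nominal slacks in Setting C]\label{as:main}
The vector $\zeta$ has a log-concave density and mean zero. Moreover, $1\le b_i(\x)\le\kappa$ for all $i$ and all $\x\in\X$.
\end{assumption}
A nonzero mean can be moved into $b_i$, and each row can be rescaled. The assumption therefore says that each row holds strictly at the mean of the noise, with a slack that varies over $\X$ by a factor of at most $\kappa$. Setting A is the case $m=2$, $\kappa=1$. By Fatou's lemma $r$ is lower semicontinuous, so $\F_\epsilon$ is compact.

We use the following known facts. Log-concavity is preserved by linear images, by independent sums, and by conditioning on convex sets, and a log-concave variable on the line has a log-concave tail function~\cite{Prekopa}.

\begin{lemma}[Known properties of log-concave laws]\label{le:facts}
Let $Z$ have a log-concave density $\pi$ on $\Real^j$, with mean $\mu$ and covariance $\Sigma$.

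\noindent (a) {\em \cite{Fradelizi}} $\sup\pi\le e^j\pi(\mu)$.

\noindent (b) {\em \cite[\S5]{LV}} Any closed halfspace containing a point $z$ has probability at least $1/e-\|\Sigma^{-1/2}(z-\mu)\|$.

\noindent (c) {\em \cite{Borell74}} $\Prob\{\|Z\|>t(\E\|Z\|^2)^{1/2}\}\le Ce^{-t/C}$ for all $t>0$.
\end{lemma}
Part (b) is Gr\"unbaum's inequality, combined with the fact that a log-concave density of unit variance on the line is at most one.

\subsection{Convex approximations for Setting C}
The analysis rests on a planar estimate. It says that one linear form cannot overshoot its limit by much more than another, except on a small part of its own violation event.

\begin{lemma}[Probability of a thin wedge]\label{le:wedge}
Let $\zeta$ be as in Assumption~\ref{as:main}. Let $U$ and $V$ be linear forms in $\zeta$ with $\Prob\{V>1\}\le\epsilon$. Then for every $\theta>2$,
\[
\Prob\{U>1,\ V-1\ge\theta(U-1)\}\le\frac{4e}{\theta-2}\,\epsilon+e\epsilon^2 .
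\]
\end{lemma}
\begin{proof}
We may assume that neither form is zero. The tail function of $V$ is log-concave and $\Prob\{V>0\}\ge1/e$. Hence $\Prob\{V>2\}\le e\epsilon^2$. It remains to bound the probability of the part $W$ of the wedge on which $V\le2$.

The pair $(U,V)$ has a log-concave density $\pi$ with mean zero on a subspace of dimension $j\in\{1,2\}$. By Lemma~\ref{le:facts}(a), for $s\in[1/2,1]$,
\begin{equation}\label{eq:radial}
\pi(sz)\ge\pi(z)^s\pi(0)^{1-s}\ge e^{-j(1-s)}\pi(z)\ge\pi(z)/e .
\end{equation}
On $W$ we have $1<U<V\le2$. Thus every ray from the origin that meets $W$ has the form $\{(u,\gamma u)\mid u>0\}$ with $1<\gamma<2$. In polar coordinates, the mass along this ray has density proportional to $q(u)\triangleq u^{j-1}\pi(u,\gamma u)$. The ray meets $W$ where
\[
1<u\le1+\frac{\gamma-1}{\theta-\gamma}\quad\text{and}\quad u\le\frac2\gamma .
\]
For such $u$ and any $u'\in(1/\gamma,1)$ we have $1/2\le u'/u\le1$, so \eqref{eq:radial} gives $q(u)\le2e\,q(u')$. The interval $(1/\gamma,1)$ has length $(\gamma-1)/\gamma$. The mass of $W$ on the ray is therefore at most
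\[
\frac{2e\gamma}{\theta-\gamma}\int_{1/\gamma}^1q(u')\,du'\le\frac{4e}{\theta-2}\int_{1/\gamma}^1q(u')\,du' .
\]
Since $V=\gamma u'>1$ on this interval, integrating over the rays gives $\Prob(W)\le4e\epsilon/(\theta-2)$.
\end{proof}

Next, we split the violation event of a decision according to the first row that fails.

\begin{definition}[Pieces and deep points]\label{de:pieces}
For $\y\in\X$, let
\[
P_i\triangleq\{\zeta\mid g_i(\y,\zeta)>0\text{ and }g_l(\y,\zeta)\le0\text{ for all }l<i\},\qquad p_i\triangleq\Prob(P_i).
\]
If $p_i>0$, a point $z_i\in P_i$ is \emph{deep} if $\Prob(P_i\cap H)\ge p_i/3$ for every closed halfspace $H$ containing $z_i$. Given a point $z_i\in P_i$, we set $\ell_i(\x)\triangleq g_i(\x,z_i)/g_i(\y,z_i)$.
\end{definition}
The pieces are convex and disjoint, and $\sum_ip_i=r(\y)$. By Lemma~\ref{le:facts}(b), the point $\E[\zeta\mid\zeta\in P_i]$ is deep. Each $\ell_i$ is affine and satisfies $\ell_i(\y)=1$.

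\begin{proposition}[Valid inequalities for $\F_\epsilon$]\label{pr:cut}
Suppose Assumption~\ref{as:main} holds. Let $\y\in\X$, and let $I$ be a set of indices with $p_i>0$ and deep points $z_i$. Then every $\x\in\F_\epsilon$ satisfies the following.

\noindent (a) $\sum_{i\in I:\ \ell_i(\x)>0}p_i\le3\epsilon$.

\noindent (b) If $p_i\ge6e\epsilon^2$ for all $i\in I$, then $\sum_{i\in I}p_i^2\,\ell_i(\x)_+\le216\,\kappa\epsilon^2$.
\end{proposition}
\begin{proof}
(a) Suppose $\ell_i(\x)>0$. Then $\x$ violates row $i$ throughout the halfspace $\{\zeta\mid g_i(\x,\zeta)\ge g_i(\x,z_i)\}$, which contains $z_i$. Hence $\Prob(P_i\setminus\K(\x))\ge p_i/3$. The claim follows by summing over the disjoint pieces.

(b) Fix $i\in I$ with $\ell_i(\x)>0$, and put
\[
U\triangleq\frac{a_i(\y)^T\zeta}{b_i(\y)},\qquad V\triangleq\frac{a_i(\x)^T\zeta}{b_i(\x)},\qquad\theta\triangleq\ell_i(\x)\frac{b_i(\y)}{b_i(\x)}\ge\frac{\ell_i(\x)}{\kappa}.
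\]
Then $\Prob\{V>1\}\le\epsilon$, and $U>1$ on $P_i$. The set $\{V-1\ge\theta(U-1)\}$ contains $z_i$, and is a closed halfspace or the whole space. If $\theta>2$, Lemma~\ref{le:wedge} gives
\[
\frac{p_i}{3}\le\frac{4e\epsilon}{\theta-2}+e\epsilon^2\le\frac{4e\epsilon}{\theta-2}+\frac{p_i}{6}.
\]
Thus $p_i(\theta-2)\le24e\epsilon$, and this is trivially true if $\theta\le2$. Since $p_i\le3\epsilon$ by (a), we get $p_i\theta\le(24e+6)\epsilon<72\epsilon$. Hence $p_i\ell_i(\x)\le72\kappa\epsilon$. Multiply by $p_i$, sum over these $i$, and apply (a).
\end{proof}

\begin{theorem}[Convex approximation of $\F_\epsilon$ for general log-concave laws]\label{th:hull}
Consider Setting C and suppose Assumption~\ref{as:main} holds. Then for every $\epsilon>0$,
\[
\F_\epsilon\subseteq\conv\F_\epsilon\subseteq\F_{\rho\epsilon},\qquad\text{where }\rho\triangleq\min\{16\sqrt{\kappa m},\,3m\}.
\]
\end{theorem}
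\begin{proof}
Let $\y\in\conv\F_\epsilon$, and choose a deep point in each of its pieces of positive probability. Since $\ell_i$ is affine and $\ell_i(\y)=1$, some $\x\in\F_\epsilon$ has $\ell_i(\x)>0$. Proposition~\ref{pr:cut}(a) then gives $p_i\le3\epsilon$, so $r(\y)\le3m\epsilon$.

For the other bound, we may assume $16\sqrt{\kappa m}\,\epsilon<1$. Let $I\triangleq\{i\mid p_i\ge6e\epsilon^2\}$. By Proposition~\ref{pr:cut}(b), the affine function $\sum_{i\in I}p_i^2\ell_i$ is at most $216\kappa\epsilon^2$ on $\F_\epsilon$, and hence at $\y$. That is, $\sum_{i\in I}p_i^2\le216\kappa\epsilon^2$. By the Cauchy--Schwarz inequality,
\[
r(\y)\le\sqrt{216\kappa m}\,\epsilon+6em\epsilon^2\le\Big(\sqrt{216}+\frac{6e}{16}\Big)\sqrt{\kappa m}\,\epsilon<16\sqrt{\kappa m}\,\epsilon.\qedhere
\]
\end{proof}

For Gaussian noise, the familiar hinge-loss surrogate (see~\cite{JX}) does much better. The main step in the proof is Nazarov's argument for the Gaussian perimeter of a polytope~\cite{Nazarov}, which we run relative to the risk.

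\begin{proposition}[Convex approximation of $\F_\epsilon$ for Gaussian laws]\label{pr:gauss}
Suppose Assumption~\ref{as:main} holds and $\zeta$ is Gaussian. Let $\epsilon=\bar\Phi(z)$ with $z>0$, and define the convex function $\Psi(\x)\triangleq\E[\max_ig_i(\x,\zeta)_+]$. Then
\[
\F_\epsilon\subseteq\{\x\in\X\mid\Psi(\x)\le\kappa\epsilon/z^2\}\subseteq\F_{\rho\epsilon},\qquad\text{where }\rho\triangleq8\kappa z^{-2}\ln(em/\epsilon).
\]
In particular, $\rho=\mathcal O\big(\kappa(1+\ln m/\ln(1/\epsilon))\big)$ for $\epsilon\le1/10$.
\end{proposition}

\subsection{Exact convex representations for Setting D}
For $A\in\Real^{m\times d}$ and standard Gaussian $\zeta$, define
\[
R(A)\triangleq\Prob\{\|A\zeta\|>1\},\qquad\D\triangleq\{A\mid\|A\|_F^2+2\|A\|^2\le1\},\qquad\epsilon_*\triangleq2\bar\Phi(\sqrt3)=0.0832\ldots.
\]
The set $\D$ is convex. Differentiating a probability by integrating by parts along a vector field is a classical device~\cite{Uryasev}. The radial field leads to conditions that involve the dimension. We use the normal field instead, for which the dimension is replaced by a trace.

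\begin{lemma}[Integration by parts along the normal]\label{le:ibp}
Let $\lambda_1,\dots,\lambda_k>0$, and set
\[
X_i\triangleq\lambda_i\zeta_i^2,\quad Q\triangleq\sum_iX_i,\quad T\triangleq\sum_i\lambda_i,\quad M_1\triangleq\sum_i\lambda_iX_i,\quad M_2\triangleq\sum_i\lambda_i^2X_i .
\]
For any polynomial $w(\zeta_1,\dots,\zeta_k)$ and any smooth $\chi$ with compact support in $(0,\infty)$,
\[
\E[\chi'(Q)w]=\E\Big[\chi(Q)\Big\{w\Big(\frac{Q-T}{2M_1}+\frac{M_2}{M_1^2}\Big)-\frac{1}{2M_1}\sum_i\lambda_i\zeta_i\partial_iw\Big\}\Big].
\]
\end{lemma}
\begin{proof}
The field $Z\triangleq(\lambda_i\zeta_i)_{i\le k}/(2M_1)$ is smooth away from the origin. It satisfies $Z^T\nabla Q=1$, $\zeta^TZ=Q/(2M_1)$, and $\operatorname{div}Z=T/(2M_1)-M_2/M_1^2$. Apply the identity $\E[\operatorname{div}Y]=\E[\zeta^TY]$ to the smooth, compactly supported field $Y=\chi(Q)wZ$.
\end{proof}

\begin{theorem}[Dimension-free convexity in Setting D]\label{th:euclid}
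The following hold for all $m$ and $d$.

\noindent (a) $R$ is convex on $\D$.

\noindent (b) If $R(A)\le\epsilon_*$, then $A\in\D$. Hence, for $\epsilon\le\epsilon_*$, the set $\{R\le\epsilon\}$ is convex and $R$ is convex on it.

\noindent (c) For $1-\epsilon_*\le p<1$, the $p$-quantile of $\|A\zeta\|$ is a norm as a function of $A$. Hence the constraint $\Prob\{\|A(\x)\zeta\|\le b(\x)\}\ge p$ defines a convex set whenever $A$ is affine and $b$ is concave.
\end{theorem}
\begin{proof}
(a) Let $k=\min\{m,d\}$. Let $\psi$ be smooth and nondecreasing, with $\psi'$ compactly supported in $[1,\infty)$. Define
\[
\phi(a)\triangleq\E\Big[\psi\Big(\sum_{i\le k}a_i^2\zeta_i^2\Big)\Big],\qquad\D_+\triangleq\{a\in\Real^k_+\mid\|a\|^2+2\max_ia_i^2\le1\}.
\]
Take $a\in\D_+$ with positive entries, and use the notation of Lemma~\ref{le:ibp} with $\lambda_i=a_i^2$. Every line through $a$ has the form $a_i(s)=a_i(1+su_i)$. Put $h\triangleq\sum_iu_iX_i$. At $s=0$, Lemma~\ref{le:ibp} with $\chi=\psi'$ and $w=h^2$ gives
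\begin{align*}
\frac{d^2}{ds^2}\phi(a(s))&=\E\Big[4\psi''(Q)h^2+2\psi'(Q)\sum_iu_i^2X_i\Big]\\
&=2\E\Big[\psi'(Q)\Big\{\sum_iu_i^2X_i+h^2\Big(\frac{Q-T}{M_1}+\frac{2M_2}{M_1^2}\Big)-\frac{4h}{M_1}\sum_iu_i\lambda_iX_i\Big\}\Big]\\
&=2\E\Big[\psi'(Q)\Big\{\sum_iX_i\Big(u_i-\frac{2h\lambda_i}{M_1}\Big)^2+\frac{h^2}{M_1}\Big(Q-T-\frac{2M_2}{M_1}\Big)\Big\}\Big].
\end{align*}
Wherever $\psi'(Q)\neq0$, we have $Q\ge1\ge T+2\max_i\lambda_i\ge T+2M_2/M_1$. The second derivative is therefore nonnegative. By continuity, $\phi$ is convex on $\D_+$. It is also permutation invariant and nondecreasing in each coordinate.

Let $\sigma(A)$ be the vector of singular values of $A$, in decreasing order. Then $\E[\psi(\|A\zeta\|^2)]=\phi(\sigma(A))$. Take $A,B\in\D$ and $t\in[0,1]$. By Ky Fan's inequality, $\sigma(tA+(1-t)B)$ is weakly majorized by $a\triangleq t\sigma(A)+(1-t)\sigma(B)\in\D_+$. It is therefore dominated coordinatewise by a convex combination of permutations of $a$; see~\cite{MOA} for both facts. It follows that
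\[
\phi(\sigma(tA+(1-t)B))\le\phi(a)\le t\phi(\sigma(A))+(1-t)\phi(\sigma(B)).
\]
Letting $\psi$ increase to the indicator of $(1,\infty)$ proves (a).

(b) Let $\lambda_1\ge\dots\ge\lambda_k>0$ be the nonzero eigenvalues of $A^TA$. We claim that
\begin{equation}\label{eq:level}
\Prob\{Q-T>2\lambda_1\}\ge\epsilon_* .
\end{equation}
For $s\in[0,1]$, let $Q_s\triangleq\lambda_1\zeta_1^2+s\sum_{i\ge2}\lambda_i\zeta_i^2$ and $T_s\triangleq\E[Q_s]$. Let $\psi$ be smooth and nondecreasing, with $\psi'$ compactly supported in $[2\lambda_1,\infty)$. Integration by parts in $\zeta_i$ gives
\[
\frac{d}{ds}\E[\psi(Q_s-T_s)]=\sum_{i\ge2}\lambda_i\E[\psi'(Q_s-T_s)(\zeta_i^2-1)]=2s\sum_{i\ge2}\lambda_i^2\,\E[\psi''(Q_s-T_s)\zeta_i^2].
\]
For $s>0$, apply Lemma~\ref{le:ibp} with the weights $\lambda_1,s\lambda_2,\dots,s\lambda_k$ and with $w=\zeta_i^2$. This gives
\[
\E[\psi''(Q_s-T_s)\zeta_i^2]=\E\Big[\psi'(Q_s-T_s)\,\zeta_i^2\Big(\frac{Q_s-T_s-2s\lambda_i}{2M_1}+\frac{M_2}{M_1^2}\Big)\Big]\ge0 .
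\]
Now compare $s=1$ with $s=0$, and let $\psi$ increase to the indicator of $(2\lambda_1,\infty)$. We obtain \eqref{eq:level}, because $\Prob\{\zeta_1^2>3\}=\epsilon_*$.

If $A\notin\D$, then $T+2\lambda_1>1$. Since $Q$ has a positive density on $(0,\infty)$, we conclude that $R(A)>\Prob\{Q>T+2\lambda_1\}\ge\epsilon_*$.

(c) By (b), the set $\{R\le1-p\}$ is bounded and convex. It is symmetric and contains a neighborhood of the origin. Its Minkowski functional is the $p$-quantile of $\|A\zeta\|$.
\end{proof}

In Setting D, if some decision has $f(\x)\ge1-\epsilon_*$, then \eqref{PM} is thus equivalent to the convex program $\min\{R(A(\x))\mid\x\in\X,\ A(\x)\in\D\}$.

\begin{proposition}[Sharpness of the level]\label{pr:sharp}
(a) For every $\epsilon>\epsilon_*$ there are a dimension and a segment in $\{R\le\epsilon\}$ on which $R$ is not convex.

\noindent (b) For every $\epsilon\in(1/e,1)$, the set $\{R\le\epsilon\}$ of $2\times2$ matrices is not convex.
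\end{proposition}

Theorem~\ref{th:euclid} does not extend to all log-concave laws. If $\zeta$ is uniform on the unit disc and $A=\operatorname{diag}(a_1,a_2)$ with $a_1,a_2\ge1$, then $\Prob\{\|A\zeta\|\le1\}=1/(a_1a_2)$. The feasible set is then nonconvex at every level $p\in(0,1)$.

\section{An efficient sampling-based framework}\label{sec:alg}
We return to Setting C. Proposition~\ref{pr:cut} acts as a separation oracle: if the risk of $\y$ is large, one explicit linear inequality separates $\y$ from $\F_\epsilon$. In Section~\ref{sec:def} we estimate this inequality from samples and place it in the ellipsoid method~\cite{GLS}. The analysis is in Section~\ref{sec:conv}. Sampled centroids were used for cutting planes in~\cite{BV}, where they are centroids of the search region; ours are centroids of events in the noise space.

\subsection{Background and algorithm definition}\label{sec:def}
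\begin{assumption}[Oracles]\label{as:oracle}
The set $\X$ is given by a separation oracle. It contains a known ball of radius $D_0$ and lies in a known ball $E_0$ of radius $D_1$. Independent samples of $\zeta$ are available. A number $L\ge1$ is known such that $\operatorname{Var}(a_i(\x)^T\zeta)\le L^2$ for all $i$ and all $\x\in\X$.
\end{assumption}
We count operations in exact real arithmetic. Given $\epsilon,\eta,\beta\in(0,1)$ and a sufficiently large absolute constant $C$, define
\begin{gather*}
\tau\triangleq\frac{\epsilon}{\sqrt m},\qquad\alpha\triangleq\min\Big\{\eta,\frac{(\epsilon/m)^{3/2}}{31L}\Big\},\\
K\triangleq1+\Big\lceil2n(n+1)\ln\frac{D_1}{\alpha D_0}\Big\rceil,\qquad N\triangleq\Big\lceil\frac{Cd}{\tau}\ln^2\frac{2mK}{\beta}\Big\rceil .
\end{gather*}

\begin{algorithm}[htbp]
\caption{\bf Centroid cutting scheme (CCS)}
For $k=0,\dots,K-1$, let $\y$ be the center of $E_k$ and do the following.

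(1) If $\y\notin\X$, obtain $v\neq0$ with $v^T(\x-\y)\le0$ for all $\x\in\X$, and go to (4).

(2) Draw $N$ new samples. Let $\hat p_i$ be the fraction that fall in the piece $P_i$ of $\y$, and let $I:=\{i\mid\hat p_i\ge\tau\}$. For $i\in I$, let $z_i$ be the mean of the samples in $P_i$.

(3) If $\sum_{i\in I}\hat p_i^2\le1600\kappa\epsilon^2$, \emph{accept} $\y$ and set $v:=c$. Otherwise set $v:=\sum_{i\in I}\hat p_i^2\nabla\ell_i$.

(4) If $v=0$, stop. Otherwise let $E_{k+1}$ be the smallest ellipsoid containing $\{\x\in E_k\mid v^T(\x-\y)\le0\}$.

Return the accepted point $\hat\x$ of least cost, if there is one.
\end{algorithm}

Since $P_i$ is convex, $z_i$ lies in $P_i$, so $\ell_i$ is well defined. The next two lemmas control the sampling error and the volume of the target set.

\begin{lemma}[Accuracy of one batch]\label{le:batch}
Suppose Assumption~\ref{as:main} holds. Conditionally on the past, the following hold in step (2) with probability at least $1-\beta/K$.

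\noindent (a) For $i\in I$, we have $\frac34\hat p_i\le p_i\le\frac43\hat p_i$. For $i\notin I$, we have $p_i\le\frac43\tau$.

\noindent (b) For $i\in I$, the point $z_i$ is deep.
\end{lemma}

\begin{lemma}[Stability of the risk]\label{le:stable}
Suppose Assumptions~\ref{as:main} and~\ref{as:oracle} hold. If $\x^*\in\F_\epsilon$, then $(1-\alpha)\x^*+\alpha\X\subseteq\F_{2\epsilon}$.
\end{lemma}

\subsection{Convergence analysis}\label{sec:conv}
\begin{theorem}[Guarantee and complexity for \eqref{CC}]\label{th:alg}
Suppose Assumptions~\ref{as:main} and~\ref{as:oracle} hold and $100\sqrt{\kappa m}\,\epsilon\le1$. With probability at least $1-\beta$, {\bf (CCS)} has the following properties.

\noindent (a) Every accepted point has risk at most $55\sqrt{\kappa m}\,\epsilon$.

\noindent (b) If $\F_\epsilon\neq\emptyset$, then some point is accepted, and
\[
c^T\hat\x\le\min_{\x\in\F_\epsilon}c^T\x+\eta\max_{\x,\x'\in\X}c^T(\x-\x').
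\]
The scheme makes at most $K$ separation queries and draws at most $KN$ samples, which is $\mathcal O(n^2d\sqrt m/\epsilon)$ up to logarithmic factors. Its running time is polynomial in $n$, $m$, $d$, $1/\epsilon$, and $\ln(LD_1/(D_0\eta\beta))$.
\end{theorem}
\begin{proof}
With probability at least $1-\beta$, the conclusions of Lemma~\ref{le:batch} hold at every iteration. We work on this event. The complexity bounds follow from the values of $K$ and $N$.

(a) If $\y$ is accepted, the Cauchy--Schwarz inequality gives
\[
r(\y)\le\frac43\sum_{i\in I}\hat p_i+\frac43m\tau\le\frac43\big(40\sqrt{\kappa m}+\sqrt m\big)\epsilon\le55\sqrt{\kappa m}\,\epsilon .
\]

(b) Suppose $\y\in\X$ is not accepted. For $i\in I$ we have $p_i\ge\frac34\epsilon/\sqrt m\ge75\epsilon^2\ge6e(2\epsilon)^2$. Proposition~\ref{pr:cut}(b), at level $2\epsilon$, shows that every $\x\in\F_{2\epsilon}$ satisfies
\[
\sum_{i\in I}\hat p_i^2\ell_i(\x)\le\frac{16}{9}\cdot216\,\kappa(2\epsilon)^2=1536\,\kappa\epsilon^2<\sum_{i\in I}\hat p_i^2\ell_i(\y).
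\]
Hence $v\neq0$, and the cut removes no point of $\F_{2\epsilon}$. In particular, the scheme can stop early only at an accepted point with $c=0$, and then (b) holds.

Otherwise, let $\x^*$ solve \eqref{CC} and put $\mathcal S\triangleq(1-\alpha)\x^*+\alpha\X$. By Lemma~\ref{le:stable}, $\mathcal S\subseteq\F_{2\epsilon}$. Each step multiplies the volume of the ellipsoid by at most $e^{-1/(2n+2)}$~\cite{GLS}. Hence $\operatorname{Vol}(E_K)<(\alpha D_0/D_1)^n\operatorname{Vol}(E_0)\le\operatorname{Vol}(\mathcal S)$, and some $\tilde\x\in\mathcal S$ is removed by some cut. This cannot be a cut from step (1), nor a cut at a rejected point. It is therefore a cut at an accepted point $\y$, so $c^T\hat\x\le c^T\y<c^T\tilde\x$. Since $\alpha\le\eta$, the bound follows.
\end{proof}

Running {\bf (CCS)} at level $\epsilon/(100\sqrt{\kappa m})$ gives a point that is feasible for \eqref{CC}, provided that the tightened problem is feasible. Its cost is, up to the tolerance, at most the optimal cost of the tightened problem. For \eqref{PM} we obtain the following.

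\begin{corollary}[Guarantee for \eqref{PM}]\label{co:pm}
Suppose Assumptions~\ref{as:main} and~\ref{as:oracle} hold, and let $f^*$ be the optimal value of \eqref{PM}. For $\delta,\beta\in(0,1)$, one can find $\hat\x\in\X$ such that, with probability at least $1-\beta$,
\[
1-f(\hat\x)\le110\sqrt{\kappa m}\,\max\{1-f^*,\delta\}.
\]
The running time is polynomial in $n$, $m$, $d$, $1/\delta$, and $\ln(LD_1/(D_0\beta))$.
\end{corollary}
\begin{proof}
Run {\bf (CCS)} with $c=0$ and $\eta=1/2$ at every level $\epsilon_j\triangleq2^{-j}/(100\sqrt{\kappa m})$, $j\ge0$, that is at least $\delta$. Divide $\beta$ equally among the runs. Return the point accepted at the smallest successful level, or any point of $\X$ if there is none. Let $\bar\epsilon\triangleq\max\{1-f^*,\delta\}$. If $\bar\epsilon>\epsilon_0$, the bound is trivial. Otherwise some $\epsilon_j$ lies in $[\bar\epsilon,2\bar\epsilon)$, and Theorem~\ref{th:alg} applies.
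\end{proof}

\section{Lower bounds}\label{sec:lower}
One family of instances shows that Theorem~\ref{th:hull} and Corollary~\ref{co:pm} are optimal up to logarithms. Let $1\le\kappa\le m$, and set
\[
J\triangleq\Big\lfloor\sqrt{\frac{\kappa m}{4\ln m}}\Big\rfloor,\qquad M\triangleq\lfloor m/J\rfloor,\qquad t\triangleq\ln J .
\]
We take $m$ large enough that $J\ge3$. Then $J\le m$ and $M\ge m/(2J)\ge2Jt/\kappa$.

Let $\zeta=(u,w)$ have independent coordinates. The variables $u_1,\dots,u_M$ are uniform on $[-1,1]$, and $w_1,\dots,w_J$ have density $\frac12e^{-|w|}$. For $\x\in[0,1]^J$, consider the rows
\begin{equation}\label{eq:rows}
(1-x_j)(u_k-1)+\kappa x_j(w_j/t-1)\le0,\qquad j\le J,\ k\le M,
\end{equation}
repeating rows if necessary so that there are exactly $m$. The law of $\zeta$ is symmetric and log-concave. The nominal slacks are $1+(\kappa-1)x_j$, so Assumption~\ref{as:main} holds.

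\begin{lemma}[The risk counts active coordinates]\label{le:count}
For the rows \eqref{eq:rows} and every $\x\in[0,1]^J$,
\[
\frac{|\{j\mid x_j\ge1/J\}|}{10J}\le r(\x)\le\frac{|\{j\mid x_j>0\}|}{2J}.
\]
\end{lemma}
\begin{proof}
Row $(j,k)$ can fail only if $x_j>0$ and $w_j>t$. The latter event has probability $1/(2J)$, which gives the upper bound.

Conversely, row $(j,k)$ fails if $x_j\ge1/J$, $w_j>t+1$, and $u_k\ge1-\kappa/(Jt)$. Some $u_k$ meets the last condition with probability at least $1-e^{-M\kappa/(2Jt)}\ge1-1/e$. Suppose $q$ coordinates satisfy $x_j\ge1/J$. Independently of $u$, one of them has $w_j>t+1$ with probability at least $1-e^{-q/(2eJ)}\ge0.9\,q/(2eJ)$. The product of these two bounds is at least $q/(10J)$.
\end{proof}

\begin{theorem}[Optimality of the factor $\sqrt{\kappa m}$]\label{th:lower}
Consider the rows \eqref{eq:rows}.

\noindent (a) Let $\X=[0,1]^J$ and $\epsilon=1/(2J)$. Every convex set containing $\F_\epsilon$ contains a point of risk at least $(J/5)\epsilon$.

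\noindent (b) Let $1\le s\le J$ be an integer. Consider a randomized algorithm that knows the rows and the law of $\zeta$, and accesses a polytope $\X$ with $[2/J,1]^J\subseteq\X\subseteq[0,1]^J$ through a separation oracle. Suppose that, for every such $\X$ and oracle, it returns with probability at least $1/2$ a point $\hat\x\in\X$ with
\[
r(\hat\x)<\frac{J}{10s}\min_{\x\in\X}r(\x).
\]
Then it makes at least $2^{s-1}-1$ queries in the worst case.
\end{theorem}
\begin{proof}
(a) By Lemma~\ref{le:count}, the coordinate vectors lie in $\F_\epsilon$, and their average has risk at least $1/10$.

(b) Let $\X_0$ consist of the $\x\in[0,1]^J$ such that $\sum_{j\in T}x_j\ge1$ for every set $T$ of $\lceil J/2\rceil$ indices. Each $\x\in\X_0$ has at least $J/2$ coordinates that are at least $1/J$, so $r(\x)\ge1/20$. For a set $S$ of $s$ indices, define $\X_S$ by keeping only the constraints with $T\cap S\neq\emptyset$. Then $[2/J,1]^J\subseteq\X_0\subseteq\X_S$. The indicator vector of $S$ lies in $\X_S$ and has risk at most $s/(2J)$. To succeed on $\X_S$, the algorithm must therefore return a point of $\X_S\setminus\X_0$.

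Fix an oracle for $\X_0$ that returns a violated defining inequality whenever there is one. Let the oracle for $\X_S$ give the same answer, unless that answer is a set $T$ disjoint from $S$; in that case it gives any correct answer. Choose $S$ uniformly at random. Suppose the algorithm makes at most $q$ queries. Run it with the oracle for $\X_0$, and submit its output as one more query. The sets $T$ returned in this run are independent of $S$, and each misses $S$ with probability at most $2^{-s}$. If all of them meet $S$, then the run on $\X_S$ is identical, and its output lies in $\X_0$ or outside $\X_S$. The success probability is thus at most $(q+1)2^{-s}$.
\end{proof}

By (a), no convex approximation can lose less than a constant multiple of $\sqrt{\kappa m/\ln m}$. By (b) with $s=\lceil\ln^2m\rceil$, achieving a small constant multiple of $\sqrt{\kappa m}/\ln^{5/2}m$ takes superpolynomially many queries. In these instances $n$, $d$, $L$, $D_1/D_0$, and the reciprocal of the optimal risk are all polynomial in $m$.

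\section{Concluding remarks and future work}
Under log-concave noise, a joint chance constraint with $m$ random rows is convex up to a factor $\sqrt{\kappa m}$ in the risk. This factor can be attained in polynomial time from samples, and it is optimal up to logarithms. It becomes $\mathcal O(\kappa\log m)$ for Gaussian noise at risk levels up to $1/10$. For centered Gaussian noise and a Euclidean target, there is no loss above a universal level of reliability.

We have not optimized the constants in Theorems~\ref{th:hull} and~\ref{th:alg}, which improve on the union bound only when $m/\kappa$ is large. Two questions are not settled here.
\begin{enumerate}
\item[(i)] \emph{Explicit decision sets.} Theorem~\ref{th:lower}(b) holds in the oracle model. We do not know whether the exponent $1/2$ is optimal when $\X$ is given by polynomially many inequalities.
\item[(ii)] \emph{The exact level in Setting D.} The level $1-\epsilon_*$ is sharp for concavity of the probability. For convexity of the feasible sets alone, we have only placed the best universal level between $1-1/e$ and $1-\epsilon_*$. We also make no claim about constraints on $\|A\zeta+b\|$ with $b\neq0$, the case raised in~\cite{LBV}.
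\end{enumerate}

\section{Appendix}
\noindent {\bf Proof of Proposition~\ref{pr:gauss}:}
After a linear change of variables, $\zeta$ is standard. Fix $\x$, and put $v_i\triangleq a_i(\x)/b_i(\x)$ and $Y\triangleq\max_iv_i^T\zeta$. Then $r\triangleq r(\x)=\Prob\{Y>1\}$ and
\[
\E[(Y-1)_+]\le\Psi(\x)\le\kappa\,\E[(Y-1)_+].
\]
Suppose $r\le\epsilon$. Then $\|v_i\|\le1/z$ for all $i$. Thus, for $s\ge1$, the set $\{Y\le s\}$ contains the $(s-1)z$-neighborhood of $\{Y\le1\}$. By the Gaussian isoperimetric inequality~\cite{Borell75}, the $t$-neighborhood of a set of measure at least $1-\bar\Phi(z)$ has measure at least $1-\bar\Phi(z+t)$. Hence $\Prob\{Y>s\}\le\bar\Phi(sz)$. Since $\bar\Phi(u)\le\varphi(u)/z$ for $u\ge z$, integration gives $\E[(Y-1)_+]\le\epsilon/z^2$. This proves the first inclusion.

For the second, suppose $r>0$, and discard zero and repeated vectors $v_i$. Fix $s\ge1$ and put $u_i\triangleq s/\|v_i\|$. Let $G_i$ be the conditional probability, given $v_i^T\zeta=s$, that all the other forms are less than $s$. The density of $Y$ at $s$ is $s^{-1}\sum_iu_i\varphi(u_i)G_i$. Consider the sets
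\[
\{y+\theta v_i\mid\theta>0,\ v_i^Ty=s,\ v_l^Ty<s\text{ for }l\neq i\}.
\]
They lie in $\{Y>1\}$ and have measures $\bar\Phi(u_i)G_i$. They are disjoint, because $y$ is the projection of $y+\theta v_i$ onto $\{Y\le s\}$. Hence $\sum_i\bar\Phi(u_i)G_i\le r$.

Let $\Lambda\triangleq2\ln(em/r)\ge2$. Since $u\varphi(u)\le(1+u^2)\bar\Phi(u)$, the terms with $u_i^2\le\Lambda$ contribute at most $(1+\Lambda)r$ to the density. Each remaining term is at most $\sqrt\Lambda\,\varphi(\sqrt\Lambda)\le\sqrt\Lambda\,r/(em)$. The density of $Y$ on $[1,\infty)$ is therefore at most $2\Lambda r$. It follows that $\E[(Y-1)_+]\ge r/(4\Lambda)$, so $r\le8\ln(em/r)\Psi(\x)$.

If $\Psi(\x)\le\kappa\epsilon/z^2$ and $r>\epsilon$, this gives $r\le\rho\epsilon$. If $r\le\epsilon$, the same bound holds, because $z^2\le2\ln(1/\epsilon)$ implies $\rho\ge1$. \qed

\medskip
\noindent {\bf Proof of Proposition~\ref{pr:sharp}:}
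(a) For $a>0$ and $0<b<1$, let $A_k(a,b)\triangleq\operatorname{diag}(a,b/\sqrt k,\dots,b/\sqrt k)$, of order $k+1$. By the law of large numbers, $R(A_k(a,b))\to2\bar\Phi(z)$ locally uniformly as $k\to\infty$, where $z\triangleq\sqrt{1-b^2}/a$. Move $(a,b)$ along a line with velocity $(\dot a,\dot b)$, and put $\mu\triangleq\dot a/a$ and $\nu\triangleq b\dot b/(1-b^2)$. The first two derivatives of $\ln z$ are $-(\mu+\nu)$ and $\mu^2-(1+b^{-2})\nu^2$. The second derivative of $\bar\Phi(z)$ is therefore
\[
z\varphi(z)\big[(z^2-1)(\mu+\nu)^2-\mu^2+(1+b^{-2})\nu^2\big].
\]
For $\mu=1+b^2$ and $\nu=-b^2$, the bracket equals $z^2-2-b^2$. Choose $0<z<\sqrt3$ with $2\bar\Phi(z)<\epsilon$, then $b$ with $z^2<2+b^2$, and set $a=\sqrt{1-b^2}/z$. On a short segment through $(a,b)$, the limit function is strictly concave and less than $\epsilon$. For large $k$, the function $R$ is less than $\epsilon$ on the corresponding segment and violates the midpoint inequality there.

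(b) Write $\epsilon=e^{-t/2}$ with $0<t<2$, and let $A_s\triangleq t^{-1/2}\operatorname{diag}(1+s,1-s)$. In polar coordinates,
\[
R(A_s)=\frac1{2\pi}\int_0^{2\pi}\exp\Big(-\frac{t}{2(1+s^2+2s\cos2\theta)}\Big)d\theta=\epsilon\Big(1+\frac{t(t-2)}{4}s^2+o(s^2)\Big).
\]
For small $s\neq0$ we thus have $R(A_s)=R(A_{-s})<\epsilon=R(A_0)$. Multiply all three matrices by a factor slightly greater than one. The endpoints remain in $\{R\le\epsilon\}$, while the midpoint leaves it. \qed

\medskip
\noindent {\bf Proof of Lemma~\ref{le:batch}:}
(a) By Bernstein's inequality and the choice of $N$, with probability at least $1-\beta/(2K)$ we have $|\hat p_i-p_i|\le\frac14\max\{p_i,\tau\}$ for all $i$. If $p_i\ge\tau$, this gives $\frac45\hat p_i\le p_i\le\frac43\hat p_i$. If $p_i<\tau\le\hat p_i$, it gives $\frac34\hat p_i\le p_i\le\hat p_i$. Both claims follow.

(b) Condition on which piece, if any, contains each sample. For $i\in I$, the point $z_i$ is then the mean of at least $N\tau$ independent samples from the log-concave law of $\zeta$ given $P_i$. Let $\mu_i$ and $\Sigma_i$ be the mean and covariance of this law. The vector $\Sigma_i^{-1/2}(z_i-\mu_i)$ is log-concave, and its squared norm has mean at most $d/(N\tau)$. By Lemma~\ref{le:facts}(c) and the choice of $N$, its norm exceeds $1/30$ with probability at most $\beta/(2mK)$. Since $1/e-1/30>1/3$, Lemma~\ref{le:facts}(b) and a union bound complete the proof. \qed

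\medskip
\noindent {\bf Proof of Lemma~\ref{le:stable}:}
Let $\pi$ be a log-concave density on the line with mean zero, and let $s>0$. By Lemma~\ref{le:facts}(a), we have $\pi\ge\min\{\pi(0),\pi(s)\}\ge\pi(s)/e$ on $[0,s]$. Hence $\pi(s)\le e/s$.

Let $\x=(1-\alpha)\x^*+\alpha\x'$ with $\x'\in\X$, and put $u\triangleq L\sqrt{2m/\epsilon}$. Note that $\alpha\le1/2$ and $2\alpha u\le1/2$. If $g_i(\x,\zeta)>0$, then either $a_i(\x')^T\zeta>u$ or $g_i(\x^*,\zeta)>-2\alpha u$. The first event has probability at most $L^2/u^2$, by Chebyshev's inequality. Since $b_i(\x^*)\ge1$, the density bound gives $\Prob\{-2\alpha u<g_i(\x^*,\zeta)\le0\}\le4e\alpha u$; this probability is zero if $a_i(\x^*)=0$. Therefore
\[
r(\x)\le r(\x^*)+\frac{mL^2}{u^2}+4em\alpha u\le\epsilon+\frac\epsilon2+\frac{4e\sqrt2}{31}\,\epsilon\le2\epsilon.
\]
\qed

\end{document}
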